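\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hest}{\textsc{Hyperedge-Estimation}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\begin{document}
\title{Hyperedge Estimation using an Optimal Number of Subset Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
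\maketitle

\begin{abstract}
\noindent We study how many queries are needed to estimate the number of hyperedges of a
$d$-uniform hypergraph $\cH$ on $n$ vertices, for a constant $d\ge2$. Access to $\cH$ is
through the \textbf{Generalized $d$-partite independent set oracle (GPIS)}, also called
the colorful independence oracle. It reports whether some hyperedge has a vertex in each
of $d$ given disjoint sets. For constant accuracy, the best known general bounds were
$\Oh_d(\log^{3d+5}n)$, by Bhattacharya, Bishnu, Ghosh and Mishra, and
$\Omega_d((\log n/\log\log n)^{d-3})$, by Dell, Lapinskas and Meeks. We close this gap.
We give an algorithm that finds a $(1\pm\eps)$-approximation with probability $1-\delta$
using $\Oh_d(\eps^{-2}\log^{d-1}n\,\log(1/\delta))$ queries. For every fixed
$\eps\le1/2$ we prove a matching lower bound, so the query complexity is
$\Theta_d(\log^{d-1}n)$ for constant success probability and $\Theta_d(\log^d n)$ for high
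probability. A second lower bound shows that the factor $\eps^{-2}$ is necessary up to
logarithmic terms. For graphs, the algorithm makes $\Oh(\eps^{-2}\log n)$
\textsc{Bipartite Independent Set} queries and succeeds with probability $2/3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cH$ be a hypergraph with a known set $U(\cH)$ of $n$ vertices and an unknown set
$\cF(\cH)$ of hyperedges. We assume that $\cH$ is $d$-uniform, that is, each hyperedge is
a set of $d$ vertices. The task is to estimate $m(\cH)=|\cF(\cH)|$ from an oracle that
only tells whether a specified part of $\cH$ is empty.

This is an instance of \emph{subset size estimation}, which goes back to
Stockmeyer~\cite{Sto85} and was studied systematically by Ron and Tsur~\cite{RT16}. There
one estimates the size of a hidden set by asking whether it meets query sets from an
allowed family. For the edge set of a graph, Beame et al.~\cite{BHRRS} introduced the
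\textsc{Bipartite Independent Set} (BIS) query, which asks whether an edge joins two
disjoint vertex sets. They showed that $\Oh(\eps^{-4}\log^{14}n)$ such queries give a
$(1\pm\eps)$-approximation.

Bhattacharya, Bishnu, Ghosh and Mishra~\cite{BBGM19} extended this to $d$-uniform
hypergraphs. Their algorithm makes $\Oh_d(\eps^{-4}\log^{5d+5}n)$ queries to the
$d$-partite analogue of BIS, called GPIS, and succeeds with high probability.
Independently, Dell, Lapinskas and Meeks~\cite{DLM22} obtained
$\Oh_d(\eps^{-2}\log^{4d+8}n)$, which Bhattacharya et al.~\cite{BBGM24} later reduced to
$\Oh_d(\eps^{-2}\log^{3d+5}n)$. In the other direction, Dell et al.~\cite{DLM24} proved
that $\Omega_d((\log n/\log\log n)^{d-3})$ queries are needed. The last two results are
the best known for general $d$; see the recent account in~\cite{CDGM26b}. They leave two
questions.
\begin{itemize}
\item \emph{\textbf{Question 1}: What is the correct exponent of $\log n$ in the query
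complexity of hyperedge estimation?}
\item \emph{\textbf{Question 2}: Must this power of $\log n$ be multiplied by
$\eps^{-2}$, and by a further $\log n$ when high probability is required?}
\end{itemize}
We show that the exponent is exactly $d-1$ for every $d\ge2$. The further $\log n$ is
necessary, and so is the factor $\eps^{-2}$, up to logarithmic terms.

\subsection{Query model, problem description and our results}

\begin{defi}[GPIS oracle~\cite{BGKMS18}]
A query consists of pairwise disjoint sets $A_1,\dots,A_d\subseteq U(\cH)$. The answer is
\textsc{Yes} if some hyperedge of $\cH$ has one vertex in each $A_i$, and \textsc{No}
otherwise.
\end{defi}

For $d=2$ this is the BIS oracle. Algorithms may be randomized and adaptive. The query
complexity of an algorithm is the largest number of queries it makes in any execution.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\hest\\
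\textbf{Input:} The set $U(\cH)$, GPIS access to $\cH$, and parameters $\eps\in(0,1)$ and
$\delta\in(0,1/3]$.\\
\textbf{Output:} A number $\widehat m$ that satisfies
$|\widehat m-m(\cH)|\le\eps\, m(\cH)$ with probability at least $1-\delta$.
\end{minipage}}\medskip

\begin{theo}[Upper bound]\label{theo:upper}
For every $d\ge2$, \hest{} can be solved with
$\Oh_d\big(\eps^{-2}\log^{d-1}n\,\log\frac1\delta\big)$ GPIS queries.
\end{theo}

\begin{theo}[Lower bounds]\label{theo:lower}
Let $d\ge2$, let $n$ be sufficiently large in terms of $d$, and let $\eps\le1/2$ and
$\delta\le1/3$. Every algorithm for \hest{} has query complexity
\begin{itemize}
\item[(a)] $\Omega_d\big(\log^{d-1}n\,\log\frac1\delta\big)$, provided
$\log\frac1\delta\le n^{1/(4d)}$;
\item[(b)] $\Omega_d\big(K(\log n/\log K)^{d-1}\big)$, where
$K=\eps^{-2}\log\frac1\delta$, provided $\eps,\delta\ge n^{-1/10}$.
\end{itemize}
\end{theo}

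\begin{coro}
Fix $d\ge2$ and $\eps\in(0,1/2]$. The query complexity of \hest{} is
$\Theta(\log^{d-1}n)$ for $\delta=1/3$, and $\Theta(\log^dn)$ for $\delta=n^{-c}$ with
any fixed $c>0$.
\end{coro}

When $\eps$ tends to $0$, Theorems~\ref{theo:upper} and~\ref{theo:lower}(b) differ by a
factor $\Oh_d(\log^{d-1}K)$. We leave this factor open.

\subsection{Other related works}

With local queries, such as degree and neighbor queries, edge estimation needs
polynomially many queries in the worst case~\cite{GR08}. The same holds for the oracle
that tests whether a single vertex set is independent~\cite{CLW20,DLM24}. For BIS
queries, Addanki, McGregor and Musco~\cite{AMM22} gave an algorithm with
$\Oh(\eps^{-5}\log^5n\,(\log\log n)^6)$ queries and constant success probability. Their
algorithm is non-adaptive, and ours is not. Censor-Hillel, Even and Vassilevska
Williams~\cite{CEV25} estimate $m(\cH)$ while keeping the product $|A_1|\cdots|A_d|$
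small in every query. Chanda, Das, Ghosh and Mishra~\cite{CDGM26a,CDGM26b} study stronger
oracles that return a uniformly random witness. With those oracles the exponent of
$\log n$ does not grow with $d$.

\subsection{Setup and Notations}

We write $m=m(\cH)$ and $[k]=\{1,\dots,k\}$. Logarithms are to base $2$, except for
$\ln$. The constants in $\Oh_d$, $\Omega_d$ and $\Theta_d$, and the constants
$c_1,c_2,c_3$, depend only on $d$. Put
\[
L=\lceil\log n\rceil,\qquad \cT=\{0,\dots,L\}^{d-1},\qquad N=|\cT|=(L+1)^{d-1},\qquad
\kappa=d!/d^d.
\]
The elements of $\cT$ are called \emph{types}. We index a type as $x=(x_2,\dots,x_d)$ and
write $|x|=x_2+\dots+x_d$. The \emph{prefix} of a tuple $(e_1,\dots,e_d)$ is
$(e_1,\dots,e_{d-1})$. A \emph{chain} on a set $V$ is a random sequence
$V=C(0)\supseteq C(1)\supseteq\cdots$ in which $C(j+1)$ keeps each element of $C(j)$
independently with probability $1/2$.

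\subsection{Paper organization}

Section~\ref{sec:prelim} restates the oracle in terms of boxes and reduces
Theorem~\ref{theo:upper} to one lemma. Section~\ref{sec:overview} defines the estimator,
states the three building blocks, and compares them with earlier work. They are proved in
Sections~\ref{sec:sparse}, \ref{sec:exact} and~\ref{sec:coarse}.
Sections~\ref{sec:algo} and~\ref{sec:correct} give the algorithm and its analysis.
Section~\ref{sec:lower} proves Theorem~\ref{theo:lower}. Appendix~\ref{sec:prob} lists
the standard probability results that we use.

\section{Preliminaries: GPIS oracle and box queries}\label{sec:prelim}

Let $V_1,\dots,V_d\subseteq U(\cH)$ be pairwise disjoint, and let
\[
E=\{(e_1,\dots,e_d)\in V_1\times\dots\times V_d:\ \{e_1,\dots,e_d\}\in\cF(\cH)\}.
\]
A \emph{box} is a set $A_1\times\dots\times A_d$ with \emph{sides} $A_i\subseteq V_i$. A
\emph{box query} asks whether a given box meets $E$.

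\begin{obs}\label{obs:box}
(i) A box query can be answered with at most one GPIS query.
(ii) If every hyperedge has one vertex in each $V_i$, then a GPIS query can be answered
with $d!$ box queries.
\end{obs}
\begin{proof}
Part (i) holds because the sides of a box are disjoint. For (ii), the answer to
$(A_1,\dots,A_d)$ is \textsc{Yes} exactly when $\prod_i(A_{\tau(i)}\cap V_i)$ meets $E$
for some permutation $\tau$ of $[d]$.
\end{proof}

The upper bound rests on the following lemma, whose proof occupies
Sections~\ref{sec:overview}--\ref{sec:correct}.

\begin{lem}\label{lem:main}
\hest{} with $\delta=1/3$ can be solved with $\Oh_d(\eps^{-2}N)$ GPIS queries.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
We have $N=\Oh_d(\log^{d-1}n)$. Run the algorithm of Lemma~\ref{lem:main} independently
$\Oh(\log\frac1\delta)$ times and return the median (Lemma~\ref{lem:median}).
\end{proof}

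\section{Technical Overview}\label{sec:overview}

\subsection{The context of our work}

Form a random box by sampling each $V_i$ at a rate $p_i$, where
$p_1\cdots p_d\approx1/m$. The box contains $\Oh(1)$ hyperedges in expectation. However,
the variance can be huge unless the rates suit the hypergraph. In a star, for example,
the side containing the center should not be subsampled at all. Up to constant factors
there are $\Oh_d(N)$ choices of rates.

The algorithms of~\cite{BHRRS,BBGM19,DLM22,BBGM24} try all such choices to get an
estimate that is correct within a factor $\log^{\Oh(d)}n$. They then repeatedly break the
hypergraph into pieces, and use these coarse estimates for importance sampling among the
pieces. The cost of a coarse estimate, its error and the number of rounds all multiply.

We also draw one box for each choice of rates. The difference is that each hyperedge is
assigned to a single choice that suits it, and is counted only in the box for that
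choice. This gives an unbiased estimator with constant relative variance in one round.

\subsection{Our work in a nutshell}

\paragraph{The algorithmic framework.}
A \emph{trial} consists of the following random choices, none of which needs a query.
First, color the vertices independently and uniformly with $[d]$. Let $V_1,\dots,V_d$ be
the color classes, and define $E$ as in Section~\ref{sec:prelim}. Then $|E|\le m$ and
$\E|E|=\kappa m$. Next, draw independently
\begin{itemize}
\item two \emph{reference chains} $R_i,R'_i$ on $V_i$, for each $i\in\{2,\dots,d\}$;
\item a \emph{sampling chain} $C_{x,i}$ on $V_i$, for each $x\in\cT$ and $i\in[d]$.
\end{itemize}
The reference chains assign a type to each hyperedge.

\begin{defi}\label{def:type}
Let $e\in E$. For $i=d,d-1,\dots,1$ in this order, let
\[
W_i(e)=\big\{v\in V_i:\ \{(e_1,\dots,e_{i-1},v)\}\times R_{i+1}(x_{i+1})\times\dots\times
R_d(x_d)\text{ meets }E\big\},
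\]
and, if $i\ge2$, let $x_i$ be the largest $j\le L$ such that both $R_i(j)$ and $R'_i(j)$
meet $W_i(e)$. The \emph{type of $e$} is $x(e)=(x_2,\dots,x_d)$.
\end{defi}

Thus $W_d(e)$ is the set of vertices that complete the prefix of $e$ to a hyperedge, and
$2^{x_i}$ is a rough estimate of $|W_i(e)|$. In a graph, the type of an edge is roughly
the logarithm of the degree of its first endpoint.

\begin{obs}\label{obs:type}
We have $e_i\in W_i(e)$ for all $i$, so $x(e)$ is well defined. The type depends on $e$
only through its prefix, and can be computed from the prefix with at most $2dL$ box
queries.
\end{obs}
\begin{proof}
Clearly $e_d\in W_d(e)$. If $W_{i+1}(e)\ne\emptyset$, then $x_{i+1}$ exists and
$R_{i+1}(x_{i+1})$ meets $W_{i+1}(e)$. This says precisely that $e_i\in W_i(e)$. The
vertex $e_d$ does not occur in Definition~\ref{def:type}. Once $x_{i+1},\dots,x_d$ are
known, one box query tells whether a given subset of $V_i$ meets $W_i(e)$.
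\end{proof}

\paragraph{Sparsification.}
For a type $x$ and a \emph{level} $\ell\in\{0,\dots,dL\}$, put
\[
y_1=\max\{0,\ell-|x|\},\qquad
y_i=\min\Big\{x_i,\ \max\Big\{0,\ \ell-\sum_{j>i}x_j\Big\}\Big\}\quad(2\le i\le d).
\]
In words, we hand out $\ell$ units to the coordinates $d,d-1,\dots,2$ in turn, at most
$x_i$ to coordinate $i$, and give the remainder to coordinate $1$. So $\sum_iy_i=\ell$,
and each $y_i$ is non-decreasing in $\ell$. Define
\[
B_{x,\ell}=C_{x,1}(y_1)\times\dots\times C_{x,d}(y_d).
\]
Each tuple of $V_1\times\dots\times V_d$ lies in $B_{x,\ell}$ with probability
$2^{-\ell}$, and $B_{x,\ell}$ shrinks as $\ell$ grows. Our estimator is a multiple of
\[
X_\ell=\big|\{e\in E:\ e\in B_{x(e),\ell}\}\big|.
\]

\begin{lem}[Sparsification]\label{lem:sparse}
Let $\mu=m/2^\ell$. Then $\E[X_\ell]=\kappa\mu$ and $\E[X_\ell^2]\le c_1(\mu+\mu^2)$.
\end{lem}

\paragraph{Exact estimation.}
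When $2^\ell\approx m$, the $N$ boxes contain about $N$ hyperedges in total. Listing them
by binary search would cost about $NL$ queries. We save the factor $L$ by discarding most
hyperedges of the wrong type without identifying them. Let
$S_\ell=\{x\in\cT: B_{x,\ell}\text{ meets }E\}$. This set can be found with $N$ queries.

\begin{lem}[Exact Estimation]\label{lem:exact}
Given a trial, a level $\ell$ and the set $S_\ell$, one can compute $X_\ell$ exactly with
$\Oh_d(Nm/2^\ell)$ box queries in expectation. The expectation is over the trial and the
coins of the procedure.
\end{lem}

\paragraph{Coarse estimation.}
To find a level with $2^\ell\approx m$, we scan the levels from the top until $X_\ell>0$.
We cannot afford $N$ queries at each level. After a preprocessing step, the costs of the
levels form a geometric series.

\begin{lem}[Coarse Estimation]\label{lem:coarse}
There is an algorithm that makes $\Oh_d(N)$ GPIS queries and returns either a level or
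\textsc{Fail}. If $m\ge1$, then with probability at least $9/10$ it returns a level
$\ell$ with $m/2\le2^\ell\le c_2m$.
\end{lem}

\paragraph{Putting things together.}
At such a level a trial costs $\Oh_d(N)$ queries in expectation, and
$2^\ell X_\ell/\kappa$ has mean $m$ and variance $\Oh_d(m^2)$. We average
$\Oh_d(\eps^{-2})$ trials.

\paragraph{Lower bounds.}
We hide complete $d$-partite hypergraphs in random noise. Each has one of $\Theta_d(N)$
shapes, chosen at random. The noise limits the total volume of the queries that are
answered \textsc{No}. We show that a union of few boxes with small total volume is
unlikely to detect most of the shapes.

\subsection{Our work vis-a-vis some recent works}

\paragraph{Comparison with earlier algorithms.}
In the high probability regime, Theorem~\ref{theo:upper} gives $\eps^{-2}\log^dn$ in
place of $\eps^{-4}\log^{5d+5}n$~\cite{BBGM19} and
$\eps^{-2}\log^{3d+5}n$~\cite{BBGM24}. Sampling the sides at all geometric rates, guided
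by a bucketing of degrees, comes from the coarse estimators
of~\cite{BHRRS,BBGM19,DLM22,BBGM24}. For graphs, Addanki et al.~\cite{AMM22} already
count each vertex at the sampling rate that matches its degree. Alon et
al.~\cite{ANSTV07} showed that a multi-dimensional set splits into polylogarithmically
many nearly uniform parts. Definition~\ref{def:type} is a partition in that spirit, with
the additional property that the part containing a given hyperedge is cheap to find.

We also use several classical devices: random coloring~\cite{AYZ95}, reading the size of
a set from the last level of a chain that meets it~\cite{Sto85,FM85}, counting an element
only in one designated set~\cite{KLM89}, random splitting~\cite{Cap79}, and random
pivots~\cite{Hoa61}.

\paragraph{Comparison with Dell et al.~\cite{DLM24}.}
The idea of planting a complete $d$-partite hypergraph with random side lengths in a
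random hypergraph is theirs. Their bound also covers queries whose cost grows with their
size, which we do not consider. For unit costs it is trivial when $d\le3$. What is new
here is the analysis through the volume of the union of the negative queries
(Lemmas~\ref{lem:noise}--\ref{lem:hit}). It gains a factor $\log^2n$, removes the
$\log\log n$ terms, and gives the dependence on $\eps$ and $\delta$.

\section{Sparsification: Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

\subsection{The role of the reference chains in sparsification}

We need two properties of the index $x_i$. First, $2^{x_i}$ should rarely be much smaller
than $|W_i(e)|$. Second, $R_i(x_i)$ should behave like a sample at rate $2^{-x_i}$,
although $x_i$ depends on $R_i$. The chain $R'_i$ is there to ensure the second property.

\begin{cl}\label{cl:chain}
There is a constant $\gamma=\gamma(d)$ with the following property. Let $|V|\le n$,
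$\emptyset\ne W\subseteq V$ and $v\in V$. Let $R,R'$ be independent chains on $V$, let
$\xi$ be the largest $j\le L$ such that $R(j)$ and $R'(j)$ both meet $W$, and let
$t=1+|W|2^{-\xi}$. Then
\[
\E[t^d]\le\gamma\qquad\text{and}\qquad
\E\big[t^d\,2^\xi\,\ind[v\in R(\xi)]\big]\le\gamma.
\]
\end{cl}
\begin{proof}
Put $s_j=|W|2^{-j}$. Since $\pr(v\in R(j))=2^{-j}$, the two expectations equal
\[
\sum_{j=0}^L(1+s_j)^d\,\pr(\xi=j)\qquad\text{and}\qquad
\sum_{j=0}^L(1+s_j)^d\,\pr(\xi=j\mid v\in R(j)).
\]
We show that both probabilities are at most $\min\{s_j,2\exp(-s_j/2)\}$.

If $\xi=j$, then $R'(j)$ meets $W$. This event is independent of $R$ and has probability
at most $s_j$. If $\xi=j<L$, then $R(j+1)$ or $R'(j+1)$ misses $W$. With or without the
conditioning, each of these sets contains the vertices independently, each with
probability at least $2^{-j-1}$. So this event has probability at most $2\exp(-s_j/2)$.
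For $j=L$ the latter bound is trivial, because $s_L\le1$.

Hence both sums are at most $\sum_j(1+s_j)^d\min\{s_j,2\exp(-s_j/2)\}$. The terms with
$s_j<1$ add up to at most $2^{d+1}$. Each interval $[2^k,2^{k+1})$ contains at most one
$s_j$, so the other terms add up to at most
$\sum_{k\ge0}2(1+2^{k+1})^d\exp(-2^{k-1})<\infty$.
\end{proof}

\subsection{Proof of the lemma}

Given the coloring and the reference chains, all types are fixed, and each $e\in E$ is
counted in $X_\ell$ with probability $2^{-\ell}$. Therefore
$\E[X_\ell]=2^{-\ell}\,\E|E|=\kappa\mu$.

We prove the second moment bound for each fixed coloring. For $e\in E$ of type $x$, let
\[
t_i(e)=1+|W_i(e)|2^{-x_i}\quad(2\le i\le d),\qquad t(e)=\prod_{i=2}^dt_i(e).
\]

\begin{cl}\label{cl:moments}
For every $e\in E$, we have $\E[t(e)^d]\le\gamma^{d-1}$ and
$\E\big[t(e)^d\,2^{|x(e)|}\,|W_1(e)|\big]\le\gamma^{d-1}m$.
\end{cl}
\begin{proof}
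Write $x=x(e)$. Each vertex of $W_1(e)$ is the first vertex of some $f\in E$ with
$f_i\in R_i(x_i)$ for all $i\ge2$. Hence
\[
t(e)^d\,2^{|x|}\,|W_1(e)|\le\sum_{f\in E}\ \prod_{i=2}^d
\Big(t_i(e)^d\,2^{x_i}\,\ind[f_i\in R_i(x_i)]\Big).
\]
Fix $f$. The reference chains of index greater than $i$ determine $W_i(e)$ and all
factors of index greater than $i$. They are independent of $R_i$ and $R'_i$. Given these
chains, the $i$-th factor has expectation at most $\gamma$, by Claim~\ref{cl:chain}.
Removing the factors in the order $i=2,3,\dots,d$ shows that the product has expectation
at most $\gamma^{d-1}$. Summing over $f$ gives the second bound. The same argument
applied to $\prod_it_i(e)^d$ gives the first.
\end{proof}

Now fix the reference chains as well, and let $\E'$ denote expectation over the sampling
chains. Two hyperedges of different types are both counted with probability
$2^{-2\ell}$, since their boxes are independent. Suppose $e$ and $f$ have the same type
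and agree exactly on the coordinates in $I\subseteq[d]$. Then both are counted with
probability $2^{-2\ell+y(I)}$, where $y(I)=\sum_{i\in I}y_i$ and $y$ is the vector for
their common type. We charge such a pair to a member with the larger value of $t$. Let
\[
n_I(e)=\big|\{f\in E:\ x(f)=x(e),\ t(f)\le t(e),\ f_i=e_i\text{ for all }i\in I\}\big|.
\]
Then
\begin{equation}\label{eq:second}
2^{2\ell}\,\E'[X_\ell^2]\le m^2+2\sum_{e\in E}\sum_{I\subseteq[d]}2^{y(I)}n_I(e).
\end{equation}

To bound $n_I(e)$, write $x=x(e)$ and choose $f_1,f_2,\dots,f_d$ in this order. By
Observation~\ref{obs:type}, $f_i\in W_i(f)$. Among hyperedges $f$ of type $x$, the set
$W_i(f)$ is determined by $f_1,\dots,f_{i-1}$. In particular $W_1(f)=W_1(e)$. For $i\ge2$,
each $f$ counted in $n_I(e)$ has $|W_i(f)|\le t(f)2^{x_i}\le t(e)2^{x_i}$. So the number
of choices for $f_i$ is at most
\[
1\ \text{ if }i\in I,\qquad |W_1(e)|\ \text{ if }i=1\notin I,\qquad
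t(e)2^{x_i}\ \text{ if }i\ge2\text{ and }i\notin I.
\]
Recall that $y_i\le x_i$ for $i\ge2$, that $y_1+|x|=\max\{\ell,|x|\}$, and that
$|W_1(e)|\ge1$. It follows that
\[
2^{y(I)}n_I(e)\le t(e)^d\,2^{|x|}\max\{2^{y_1},|W_1(e)|\}
\le t(e)^d\big(2^\ell+2^{|x|}|W_1(e)|\big).
\]
Substitute this in~\eqref{eq:second} and average over the reference chains. By
Claim~\ref{cl:moments},
\[
2^{2\ell}\,\E[X_\ell^2]\le m^2+2^{d+1}\gamma^{d-1}m\,(2^\ell+m).
\]
This proves the lemma with $c_1=1+2^{d+1}\gamma^{d-1}$.\qed

\section{Proof of Lemma for Exact Estimation}\label{sec:exact}

We first show how to list the intersection of two hidden sets while paying for a binary
search only on their common points.

\begin{cl}\label{cl:intersect}
Let $Y,Y'$ be unknown subsets of $B_1\times\dots\times B_{d-1}$, where $|B_i|\le n$.
Suppose that one query tells whether a given product set meets $Y$, and likewise for
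$Y'$. Then $Y\cap Y'$ can be listed with $\Oh_d(1+|Y|+|Y'|+L|Y\cap Y'|)$ queries in
expectation.
\end{cl}
\begin{proof}
We visit product sets, called \emph{cells}, starting with
$B_1\times\dots\times B_{d-1}$. A visited cell is \emph{live} if it meets both $Y$ and
$Y'$, which we test with two queries. A cell that is not live is dropped. A live cell
that is a single point is reported. In any other live cell, we cut each side of size at
least $2$ uniformly at random into two parts whose sizes differ by at most $1$. We then
visit the resulting subcells, of which there are at most $2^{d-1}$.

This reports exactly $Y\cap Y'$, and the recursion has depth at most $L$. It remains to
count the live cells.

If a live cell contains just one point of $Y\cup Y'$, that point lies in $Y\cap Y'$.
There are at most $(L+1)|Y\cap Y'|$ such cells. Now take a live cell with at least two
points of $Y\cup Y'$. Two of them differ in some coordinate, so the cut separates them
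with probability at least $1/2$, whatever happened earlier. Each cut that separates some
points strictly refines the current partition of $Y\cup Y'$, so there are at most
$|Y\cup Y'|$ such cuts. The expected number of live cells of this second kind is
therefore at most $2|Y\cup Y'|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
For $u\in V_1\times\dots\times V_{d-1}$, let $\Gamma(u)=\{v\in V_d:(u,v)\in E\}$. For a
type $x$, write $B_{x,\ell}=B_1\times\dots\times B_d$ and define
\begin{align*}
Y_x&=\{u\in B_1\times\dots\times B_{d-1}:\ \Gamma(u)\text{ meets }B_d\},\\
Y'_x&=\{u\in B_1\times\dots\times B_{d-1}:\ \Gamma(u)\text{ meets }R_d(x_d)\}.
\end{align*}
One box query tells whether a cell meets $Y_x$, and likewise for $Y'_x$. If
$e\in E\cap B_{x,\ell}$ has type $x$ and prefix $u$, then $R_d(x_d)$ meets
$W_d(e)=\Gamma(u)$, so $u\in Y_x\cap Y'_x$. We can thus compute $X_\ell$ by doing the
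following for each $x\in S_\ell$.
\begin{itemize}
\item[(i)] List $Y_x\cap Y'_x$ by Claim~\ref{cl:intersect}.
\item[(ii)] Compute the type of each listed prefix by Observation~\ref{obs:type}.
\item[(iii)] For each listed prefix $u$ of type $x$, find the non-empty set
$\Gamma(u)\cap B_d$ by repeatedly halving $B_d$, and add its size to the count.
\end{itemize}
Step (iii) takes $\Oh(L)$ queries for each hyperedge counted. Since $|Y_x|\ge1$ for
$x\in S_\ell$, the expected number of queries for a given trial is
\begin{equation}\label{eq:cost}
\Oh_d\Big(\sum_{x\in\cT}(|Y_x|+|Y'_x|)+L\sum_{x\in\cT}|Y_x\cap Y'_x|+LX_\ell\Big).
\end{equation}

Fix the coloring, a type $x$ and a prefix $u$, and let $D=|\Gamma(u)|$. The sets
$B_1,\dots,B_d$ and $R_d(x_d)$ are independent. The prefix $u$ lies in
$B_1\times\dots\times B_{d-1}$ with probability $2^{y_d-\ell}$. As $y_d\le x_d$, both
$\pr(u\in Y_x)$ and $\pr(u\in Y'_x)$ are at most $2^{-\ell}D$, and
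\[
\pr(u\in Y_x\cap Y'_x)\le2^{y_d-\ell}\min\{1,D2^{-y_d}\}\min\{1,D2^{-x_d}\}
\le2^{-\ell}\min\{2^{x_d},D^22^{-x_d}\}.
\]
The last minimum decays geometrically on both sides of $x_d=\log D$, so its sum over
$x_d$ is at most $4D$. The other coordinates of $x$ take $N/(L+1)$ values, and
$\sum_u|\Gamma(u)|\le m$. Hence
\[
\E\sum_x(|Y_x|+|Y'_x|)\le\frac{2Nm}{2^\ell},\qquad
\E\sum_x|Y_x\cap Y'_x|\le\frac{4N}{L+1}\cdot\frac m{2^\ell}.
\]
Finally, $\E[LX_\ell]\le Nm/2^\ell$ because $L\le N$. So~\eqref{eq:cost} has expectation
$\Oh_d(Nm/2^\ell)$.
\end{proof}

\section{Proof of Lemma for Coarse Estimation}\label{sec:coarse}

\begin{cl}\label{cl:pivot}
A trial can be preprocessed with $\Oh_d(N)$ box queries in expectation so that, for each
fixed level $\ell$, finding $S_\ell$ takes at most $4N\sqrt{m/2^\ell}$ further queries in
expectation.
\end{cl}
\begin{proof}
Fix the trial. The \emph{height} of a type $x$ is the largest $\ell$ with $x\in S_\ell$,
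or $-1$ if there is none. Since the boxes of a type are nested, $S_\ell$ is the set of
types of height at least $\ell$. One query compares a height with a given threshold.

Start with $\cT_0=\cT$. While $\cT_j\ne\emptyset$, pick a uniformly random \emph{pivot}
in $\cT_j$ and find its height by binary search. Then use $|\cT_j|$ queries to find the
set $\cT_{j+1}$ of members of $\cT_j$ of strictly greater height. All sets after the
first empty one are taken to be empty. We have $\E|\cT_j|\le N2^{-j}$. The expected
number of pivots is therefore at most $\sum_j\min\{1,N2^{-j}\}=\Oh(\log N)$, and the
expected number of queries is $\Oh_d(N+\log^2N)=\Oh_d(N)$.

To find $S_\ell$, take the first $j$ whose pivot has height at least $\ell$. Then
$S_\ell\subseteq\cT_j$, and we test each member of $\cT_j$. If there is no such $j$, then
$S_\ell=\emptyset$. Given $\cT_j\neq\emptyset$, its pivot lies in $S_\ell$ with
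probability $|S_\ell\cap\cT_j|/|\cT_j|$. So the expected number of tests is at most
\[
\sum_{j\ge0}\E|S_\ell\cap\cT_j|\le\sum_{j\ge0}\min\{|S_\ell|,N2^{-j}\}
\le\sum_{j\ge0}\sqrt{|S_\ell|N2^{-j}}\le4\sqrt{N|S_\ell|}.
\]
Over the choice of the trial, $\E|S_\ell|\le Nm/2^\ell$. The claim follows from Jensen's
inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Draw $r=\lceil8c_1/\kappa^2\rceil$ independent trials and preprocess them. For
$\ell=dL,dL-1,\dots,0$, compute $X_\ell$ in each trial, using Claim~\ref{cl:pivot} and
Lemma~\ref{lem:exact}. Return the first $\ell$ at which some trial has $X_\ell>0$. Return
\textsc{Fail} if there is no such level, or if the query budget fixed below runs out.

Let $m\ge1$ and $\ell^*=\lfloor\log m\rfloor\le dL$. At level $\ell^*$ we have $\mu\ge1$.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:sparse},
\[
\pr(X_{\ell^*}>0)\ge\frac{\E[X_{\ell^*}]^2}{\E[X_{\ell^*}^2]}\ge\frac{\kappa^2}{2c_1}.
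\]
So all $r$ trials have $X_{\ell^*}=0$ with probability at most $\exp(-4)<1/50$. Also,
$\pr(X_\ell>0)\le m/2^\ell$. So the probability that some trial has $X_\ell>0$ at some
level with $2^\ell>100rm$ is at most $1/50$.

The expected cost of the preprocessing and of processing all levels $\ell\ge\ell^*$ is
\[
\Oh_d\Big(rN+rN\sum_{\ell\ge\ell^*}\big(\sqrt{m/2^\ell}+m/2^\ell\big)\Big)=\Oh_d(N).
\]
The final bound does not depend on $m$, and we set the budget to $50$ times this bound.
By Markov's inequality, this cost exceeds the budget with probability at most $1/50$.
Outside these three events, the algorithm returns a level with $m/2\le2^\ell\le100rm$.
Take $c_2=100r$.
\end{proof}

\section{Algorithm}\label{sec:algo}

Let $k=\lceil10c_1(1+c_2)/(\kappa\eps)^2\rceil$. The constant $c_3$ is fixed in
Section~\ref{sec:correct}.
\begin{itemize}
\item[(1)] \textbf{(Coarse Estimation)} Run the algorithm of Lemma~\ref{lem:coarse}. If
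it returns \textsc{Fail}, output $0$ and stop. Otherwise let $\ell$ be the level returned.
\item[(2)] \textbf{(Sparsification)} Draw $k$ new independent trials, each with its own
coloring.
\item[(3)] \textbf{(Exact Counting)} In each trial, find $S_\ell$ with $N$ box queries
and compute $X_\ell$ by Lemma~\ref{lem:exact}. If this step is about to exceed $c_3kN$
queries in total, output $0$ and stop.
\item[(4)] Output $\widehat m=2^\ell\,\overline X/\kappa$, where $\overline X$ is the
average of the $k$ values of $X_\ell$.
\end{itemize}

\section{Proof of Correctness}\label{sec:correct}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Observation~\ref{obs:box}(i), every execution makes $\Oh_d(kN)=\Oh_d(\eps^{-2}N)$ GPIS
queries. If $m=0$, the output is always $0$. Let $m\ge1$. With probability at least
$9/10$, Step (1) returns a level for which $\mu=m/2^\ell$ lies in $[1/c_2,2]$. Condition
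on any such level.

Without the cutoff, Step (3) makes $\Oh_d(kN)$ queries in expectation, by
Lemma~\ref{lem:exact}. By Markov's inequality, we can fix $c_3$ so that the cutoff is
reached with probability at most $1/10$. By Lemma~\ref{lem:sparse}, the quantity
$2^\ell\,\overline X/\kappa$ has mean $m$ and variance at most
\[
\frac{2^{2\ell}c_1(\mu+\mu^2)}{\kappa^2k}\le\frac{c_1(1+c_2)\,m^2}{\kappa^2k}
\le\frac{\eps^2m^2}{10}.
\]
By Chebyshev's inequality, it differs from $m$ by more than $\eps m$ with probability at
most $1/10$. The total probability of error is at most $3/10<1/3$.
\end{proof}

\section{Lower Bounds: Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

\subsection{The hard instances}

Fix disjoint sets $V_1,\dots,V_d$ of size $\nu=\lfloor n/d\rfloor$. Each hard instance is
a set $E\subseteq V_1\times\dots\times V_d$. By Observation~\ref{obs:box}(ii), it is
enough to prove the bounds for an algorithm that makes at most $T$ box queries. Clearly
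$T\ge1$, and we may assume that no queried box has an empty side. Put
\[
g=\Big\lfloor\frac{\log\nu}{4d}\Big\rfloor,\qquad h=2dg,\qquad
\Sigma=\Big\{a\in\mathbb Z^d:\ a_i\ge g\text{ for all }i,\ \sum_ia_i=h\Big\}.
\]
We call the elements of $\Sigma$ \emph{shapes}. Note that $2^h\le\sqrt\nu$, that
$2^g=\Omega_d(n^{1/(4d)})$, and that
$|\Sigma|=\binom{dg+d-1}{d-1}=\Theta_d(\log^{d-1}n)$. The instances have two ingredients.
\begin{itemize}
\item The \emph{noise} $G$ contains each tuple independently with probability $\rho$. We
choose $\rho$ later.
\item A \emph{planted box} $P=P_1\times\dots\times P_d$ is drawn as follows. Choose
$a\in\Sigma$ uniformly, and then choose independent uniformly random subsets
$P_i\subseteq V_i$ of size $2^{a_i}$. Thus $|P|=2^h$. We denote the distribution of $P$
by $\pi$.
\end{itemize}
For a set $F$ of tuples, let $\hit(F)=\pr_{P\sim\pi}(P\cap F\ne\emptyset)$ and
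$\vol(F)=2^h|F|/\nu^d$. The latter is the expected size of $P\cap F$.

\begin{lem}[Noise]\label{lem:noise}
Suppose a deterministic procedure adaptively asks, for at most $T$ boxes, whether the box
meets $G$. Let $F$ be the union of the queried boxes that miss $G$. Then
$\pr(\rho|F|>T+s)\le\exp(-s)$ for all $s\ge0$. In particular $\E[\rho|F|]\le T+1$.
\end{lem}
\begin{proof}
The decision tree has at most $2^T$ leaves, and each leaf determines $F$. A leaf is
reached only if $G$ misses its set $F$, which has probability at most $\exp(-\rho|F|)$.
Take a union bound over the leaves with $\rho|F|>T+s$, and then integrate over $s$.
\end{proof}

\subsection{Proof of part (a)}

A planted box misses a box $Q$ as soon as one of its sides misses the corresponding side
of $Q$. The next lemma chooses these sides so that they are cheap to avoid, on average
over the shapes.

\begin{lem}[Covering]\label{lem:cover}
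Let $F$ be the union of at most $T$ non-empty boxes. There are sets
$Z_i^a\subseteq V_i$, for $a\in\Sigma$ and $i\in[d]$, such that
\begin{itemize}
\item[(i)] for each $a$ and each of the boxes $A_1\times\dots\times A_d$, there is an $i$
with $A_i\subseteq Z_i^a$;
\item[(ii)] the numbers $\lambda_a=\sum_i2^{a_i}|Z_i^a|/\nu$ satisfy
$\sum_{a\in\Sigma}\lambda_a=\Oh_d(T+\vol(F))$.
\end{itemize}
\end{lem}
\begin{proof}
For a box $A_1\times\dots\times A_d$, let $q_i=\lceil\log(\nu/|A_i|)\rceil$. Define its
\emph{center} $\sigma\in\mathbb Z^d$ by $\sigma_i=q_i$ for $i\ge2$ and
$\sum_i\sigma_i=h$. Call the box \emph{small} if $\sigma_1<q_1$, and \emph{large}
otherwise. For every $i$, a small box has $|A_i|\le2\nu2^{-\sigma_i}$ and a large box has
$|A_i|\ge\nu2^{-\sigma_i}$.

For each shape $a$ and each box, choose an $i$ that minimizes $a_i-\sigma_i$, and add
$A_i$ to $Z_i^a$. This gives (i).

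Fix $\sigma$ and $i$. The differences $a_j-\sigma_j$ sum to zero. If their minimum is
$-k$, then $k\ge0$ and all of them lie in $[-k,(d-1)k]$. So the sum of $2^{a_i}$, over
the shapes $a$ for which $i$ is a minimizer, is at most
$2^{\sigma_i}\sum_{k\ge0}(dk+1)^d2^{-k}=\Oh_d(2^{\sigma_i})$.

For $v\in V_i$, let $\mathcal S(v)$ and $\mathcal L(v)$ be the sets of distinct centers
of the small boxes and of the large boxes, respectively, whose $i$-th side contains $v$.
The previous paragraph gives
\begin{equation}\label{eq:cover}
\sum_{a\in\Sigma}\lambda_a=\Oh_d\bigg(\frac1\nu\sum_{i=1}^d\sum_{v\in V_i}
\Big(\sum_{\sigma\in\mathcal S(v)}2^{\sigma_i}
+\sum_{\sigma\in\mathcal L(v)}2^{\sigma_i}\Big)\bigg).
\end{equation}
A small box adds at most $\sum_i|A_i|2^{\sigma_i}/\nu\le2d$ to the expression in the
outer parentheses. So the small boxes contribute $\Oh_d(T)$.

For the large boxes, fix $i$ and $v\in V_i$. Let $F_v\subseteq\prod_{j\ne i}V_j$ be the
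slice of $F$ at $v$. For each $\sigma\in\mathcal L(v)$, the set $F_v$ contains a product
set whose $j$-th side has size at least $\nu2^{-\sigma_j}$, for all $j\ne i$.

Identify each $V_j$ with $[\nu]$. For one index $j$, replace the $j$-th side of each of
these product sets by the initial segment of the same size. The size of their union does
not increase. Indeed, on any line in direction $j$, the union had at least as many points
as the largest $j$-th side of a product set meeting that line, and now it has exactly
that many. Do this for every $j\ne i$, and replace each point $w$ by the unit cube
$\prod_j(w_j-1,w_j]$. The resulting region has volume at most $|F_v|$. For each
$\sigma\in\mathcal L(v)$, it contains the real box
$\prod_{j\ne i}(\nu2^{-\sigma_j-1},\nu2^{-\sigma_j}]$. Distinct centers have equal sums,
so they differ in some coordinate $j\ne i$. These real boxes are therefore disjoint, and
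\[
|F_v|\ge\sum_{\sigma\in\mathcal L(v)}\ \prod_{j\ne i}\nu2^{-\sigma_j-1}
=\frac{\nu^{d-1}}{2^{d-1+h}}\sum_{\sigma\in\mathcal L(v)}2^{\sigma_i}.
\]
Since $\sum_{v\in V_i}|F_v|=|F|$, the large boxes contribute $\Oh_d(\vol(F))$
to~\eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}(a)]
Take $\rho=2^h/(100\nu^d)$ and one planted box $P$ independent of $G$. Run the algorithm
on $E=G$, and let $F$ be the union of the queries answered \textsc{No}. By Markov's
inequality and Lemma~\ref{lem:noise}, the following hold together with probability at
least $2/3-0.04-\exp(-4)>0.6$:
\[
\text{the output is correct},\qquad |G|<2^h/4,\qquad \vol(F)=100\rho|F|\le100(T+4).
\]
Fix $G$ and the coins of the algorithm so that they hold. The output is then less than
$2^h/2$. If $P$ misses $F$, the run on $G\cup P$ is identical. Its output is wrong,
because $|G\cup P|\ge2^h$.

By Lemma~\ref{lem:cover} and Markov's inequality, at least $90\%$ of the shapes have
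$\lambda_a\le\lambda$, where $\lambda=CT/|\Sigma|$ and $C$ depends only on $d$. If
$\lambda>2^g/4$, then $T=\Omega_d(|\Sigma|\,n^{1/(4d)})$ and we are done. Otherwise each
such shape has $|Z_i^a|\le\nu/4$ for all $i$, because $a_i\ge g$. Also
$2^{a_i}\le\nu/2$. Given such a shape, $P$ misses $F$ with probability at least
\[
\prod_{i=1}^d\pr(P_i\cap Z_i^a=\emptyset)
\ge\prod_{i=1}^d\Big(1-\frac{2|Z_i^a|}\nu\Big)^{2^{a_i}}
\ge\exp(-4\lambda_a)\ge\exp(-4\lambda).
\]
So the algorithm errs on $G\cup P$ with probability at least $0.54\exp(-4\lambda)$, and
this must be at most $\delta$. As $\delta\le1/3$, we get
$4\lambda\ge\ln(0.54/\delta)\ge0.4\ln(1/\delta)$. Hence
$T=\Omega_d(|\Sigma|\log\frac1\delta)$.
\end{proof}

\subsection{Proof of part (b)}

We now plant about $\theta$ boxes, and bound how many of them the algorithm can see.

\begin{lem}[Hitting]\label{lem:hit}
Let $\theta\ge2$, and let $F$ be the union of at most $T$ non-empty boxes. Then
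\[
\theta\cdot\hit(F)=\Oh_d\Big(\frac{\log^{d-1}\theta}{|\Sigma|}\,
\big(T+\theta\,\vol(F)\big)\Big).
\]
\end{lem}
\begin{proof}
First consider one box $Q=A_1\times\dots\times A_d$, and let $z=\vol(Q)$. For a shape
$a$, put $b_i=a_i+\log(|A_i|/\nu)$ and $k(a)=\sum_i\max\{0,-b_i\}$. Given $a$, the planted
box meets $Q$ with probability at most $\prod_i\min\{1,2^{b_i}\}=2^{-k(a)}$.

Since $\sum_ib_i=\log z$, we have $k(a)\ge k_0:=\max\{0,-\log z\}$ and
$|b_i|\le k(a)+|\log z|$. So for each integer $j\ge0$, at most $(4|\log z|+2j+3)^{d-1}$
shapes have $k(a)\in[k_0+j,k_0+j+1)$. Summing over $j$ gives
\[
|\Sigma|\cdot\hit(Q)=\Oh_d\big(\min\{1,z\}(1+|\log z|)^{d-1}\big).
\]
The right side is $\Oh_d(z)$ for $z\ge1$, and $\Oh_d(z\log^{d-1}\theta)$ for
$1/\theta\le z<1$. For $z<1/\theta$ it is $\Oh_d(\theta^{-1}\log^{d-1}\theta)$, as one
sees by writing $|\log z|=\log\theta+\log\frac1{\theta z}$. In all cases,
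\begin{equation}\label{eq:onebox}
\theta\cdot\hit(Q)=\Oh_d\Big(\frac{\log^{d-1}\theta}{|\Sigma|}\,
\big(1+\theta\,\vol(Q)\big)\Big).
\end{equation}

Now let the boxes be $Q_1,Q_2,\dots$, and let
$F_j=Q_j\setminus(Q_1\cup\dots\cup Q_{j-1})$. If $Q_j$ is the first box that $P$ meets,
then $\emptyset\ne P\cap Q_j\subseteq F_j$. The distribution $\pi$ is invariant under
permutations within each side of $Q_j$. So, given that $P$ meets $Q_j$, a uniformly
random point of $P\cap Q_j$ is uniform in $Q_j$. It lies in $F_j$ with probability
$|F_j|/|Q_j|$. Therefore
\[
\hit(F)\le\sum_j\frac{|F_j|}{|Q_j|}\,\hit(Q_j).
\]
Apply~\eqref{eq:onebox} to each term, and use $\sum_j|F_j|/|Q_j|\le T$ and
$\sum_j\vol(F_j)=\vol(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}(b)]
By Lemma~\ref{lem:median}, we may assume that the algorithm errs with probability at most
$\delta/20$, at the cost of a constant factor in $T$. Put
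\[
\theta=30K,\qquad\eta=50\eps,\qquad M=\theta2^h,\qquad\rho=M/\nu^d.
\]
Then $\theta=\Oh(n^{1/5}\log n)$ and $\exp(-\eps^2\theta/3)\le\delta^{10}$. For large $n$
we also have $27\rho\le\eps$.

Under hypothesis $0$, we plant an independent Poisson number of copies of each box $P$,
with mean $\theta\pi(P)$. Under hypothesis $1$, the mean is $(1+\eta)\theta\pi(P)$. In
both cases $E$ is the union of the planted boxes and the independent noise $G$.

\paragraph{The algorithm distinguishes the hypotheses.}
Under hypothesis $0$, apply Lemma~\ref{lem:chernoff} to $|G|$ and to the number of
planted boxes. This gives $|E|\le2(1+\eps)M$, except with probability $2\delta^{10}$.

Under hypothesis $1$, at least $(1-\eps)(1+\eta)\theta$ boxes are planted, except with
probability $\delta^{10}$. The expected number of intersecting pairs of planted boxes is
at most $(26\theta)^22^{2h}/\nu^d\le(26\theta)^2/\nu$, which is at most $\delta/20$ for
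large $n$. If there are that many boxes and they are disjoint, fix
$\lceil(1-\eps)(1+\eta)M\rceil\le27M$ of their tuples. The number of noise tuples outside
this set has mean at least $(1-27\rho)M\ge(1-\eps)M\ge\theta$. So it is at least
$(1-2\eps)M$, except with probability $\delta^{10}$. In that case
\[
|E|\ge\big((1-\eps)(1+\eta)+1-2\eps\big)M\ge(2+22\eps)M.
\]

Outside these events, a correct estimate is at most $(2+5\eps)M$ under hypothesis $0$,
and at least $(2+9\eps)M$ under hypothesis $1$. Comparing the output with $(2+7\eps)M$
gives a test whose two error probabilities add up to at most
$3\delta/20+4\delta^{10}\le\delta/2$.

\paragraph{The queries reveal little.}
Define the \emph{view} to consist of the coins of the algorithm, the set $G$, and, for
each query that misses $G$, the multiset of planted boxes meeting that query. The view
determines all answers, and hence the output. Let $\pr_0$ and $\pr_1$ be its
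distributions under the two hypotheses. By Lemma~\ref{lem:bh},
$\KL(\pr_0\|\pr_1)\ge\ln(1/\delta)$.

Reveal the coins and $G$ first; they have the same distribution under both hypotheses.
Then reveal the rest query by query. If the $j$-th query misses $G$, let $\mathcal D_j$
be the set of boxes in the support of $\pi$ that meet it but meet no earlier query that
missed $G$. Otherwise let $\mathcal D_j=\emptyset$. The set $\mathcal D_j$ is determined
by what has been revealed. The new information at step $j$ consists of the multiplicities
of the boxes in $\mathcal D_j$. None of these has been revealed before, so they are still
independent Poisson variables with their original means.

Let $F$ be the union of the queries that miss $G$, so that
$\sum_j\pi(\mathcal D_j)=\hit(F)$. Write $\E_0$ for expectation under hypothesis $0$. By
the chain rule and Lemma~\ref{lem:poisson},
\[
\KL(\pr_0\|\pr_1)\le\frac{\eta^2}2\,\E_0[\theta\cdot\hit(F)].
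\]
Once the coins and the planted boxes are fixed, the algorithm can be simulated by a
deterministic procedure as in Lemma~\ref{lem:noise}. Hence
$\E_0[\theta\,\vol(F)]=\E_0[\rho|F|]\le T+1$. Lemma~\ref{lem:hit} now gives
\[
\ln\frac1\delta=\Oh_d\Big(\eps^2\,T\,\frac{\log^{d-1}\theta}{|\Sigma|}\Big).
\]
Since $\log\theta=\Oh(\log K)$, we conclude that
$T=\Omega_d\big(K(\log n/\log K)^{d-1}\big)$.
\end{proof}

\begin{thebibliography}{CDGM26b}\small

\bibitem[AMM22]{AMM22} R.~Addanki, A.~McGregor and C.~Musco. Non-adaptive edge counting
and sampling via bipartite independent set queries. \emph{ESA}, 2022. arXiv:2207.02817.

\bibitem[ANS+07]{ANSTV07} N.~Alon, I.~Newman, A.~Shen, G.~Tardos and N.~Vereshchagin.
Partitioning multi-dimensional sets in a small number of ``uniform'' parts.
\emph{European J. Combin.}, 2007.

\bibitem[AYZ95]{AYZ95} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM}, 1995.

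\bibitem[BBGM19]{BBGM19} A.~Bhattacharya, A.~Bishnu, A.~Ghosh and G.~Mishra. Hyperedge
estimation using polylogarithmic subset queries. arXiv:1908.04196, 2019.

\bibitem[BBGM24]{BBGM24} A.~Bhattacharya, A.~Bishnu, A.~Ghosh and G.~Mishra. Faster
counting and sampling algorithms using colorful decision oracle. \emph{STACS}, 2022, and
\emph{ACM Trans. Comput. Theory}, 2024. arXiv:2201.04975.

\bibitem[BGK+18]{BGKMS18} A.~Bishnu, A.~Ghosh, S.~Kolay, G.~Mishra and S.~Saurabh.
Parameterized query complexity of hitting set using stability of sunflowers.
\emph{ISAAC}, 2018.

\bibitem[BH79]{BH79} J.~Bretagnolle and C.~Huber. Estimation des densit\'es: risque
minimax. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 1979.

\bibitem[BHR+18]{BHRRS} P.~Beame, S.~Har-Peled, S.~Natarajan Ramamoorthy, C.~Rashtchian
and M.~Sinha. Edge estimation with independent set oracles. \emph{ITCS}, 2018.
arXiv:1711.07567.

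\bibitem[Cap79]{Cap79} J.~Capetanakis. Tree algorithms for packet broadcast channels.
\emph{IEEE Trans. Inform. Theory}, 1979.

\bibitem[CDGM26a]{CDGM26a} D.~Chanda, B.~D.~Das, A.~Ghosh and G.~Mishra. From decision to
random certificates: exponential separation for edge estimation with independent set
queries. arXiv:2607.07483, 2026.

\bibitem[CDGM26b]{CDGM26b} D.~Chanda, B.~D.~Das, A.~Ghosh and G.~Mishra. Power of
conditional sampling on hypergraphs. arXiv:2610.23364, 2026.

\bibitem[CEV25]{CEV25} K.~Censor-Hillel, T.~Even and V.~Vassilevska Williams.
Output-sensitive approximate counting via a measure-bounded hyperedge oracle, or: How
asymmetry helps estimate $k$-clique counts faster. arXiv:2503.21655, 2025.

\bibitem[CLW20]{CLW20} X.~Chen, A.~Levi and E.~Waingarten. Nearly optimal edge estimation
with independent set queries. \emph{SODA}, 2020.

\bibitem[DLM22]{DLM22} H.~Dell, J.~Lapinskas and K.~Meeks. Approximately counting and
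sampling small witnesses using a colorful decision oracle. \emph{SIAM J. Comput.}, 2022.
arXiv:1907.04826.

\bibitem[DLM24]{DLM24} H.~Dell, J.~Lapinskas and K.~Meeks. Nearly optimal independence
oracle algorithms for edge estimation in hypergraphs. \emph{ICALP}, 2024.
arXiv:2211.03874.

\bibitem[FM85]{FM85} P.~Flajolet and G.~N.~Martin. Probabilistic counting algorithms for
data base applications. \emph{J. Comput. System Sci.}, 1985.

\bibitem[GR08]{GR08} O.~Goldreich and D.~Ron. Approximating average parameters of graphs.
\emph{Random Structures Algorithms}, 2008.

\bibitem[Hoa61]{Hoa61} C.~A.~R.~Hoare. Algorithm 65: Find. \emph{Comm. ACM}, 1961.

\bibitem[KLM89]{KLM89} R.~M.~Karp, M.~Luby and N.~Madras. Monte-Carlo approximation
algorithms for enumeration problems. \emph{J. Algorithms}, 1989.

\bibitem[RT16]{RT16} D.~Ron and G.~Tsur. The power of an example: hidden set size
approximation using group queries and conditional sampling. \emph{ACM Trans. Comput.
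Theory}, 2016.

\bibitem[Sto85]{Sto85} L.~Stockmeyer. On approximation algorithms for \#P. \emph{SIAM J.
Comput.}, 1985.

\end{thebibliography}

\appendix
\section{Some probability results}\label{sec:prob}

Below, $\KL$ denotes the Kullback--Leibler divergence, taken with natural logarithms.

\begin{lem}[Chernoff bound]\label{lem:chernoff}
Let $X$ be binomial or Poisson with mean $\mu$, and let $0\le\beta\le1$. Each of
$\pr(X\ge(1+\beta)\mu)$ and $\pr(X\le(1-\beta)\mu)$ is at most $\exp(-\beta^2\mu/3)$.
\end{lem}

\begin{lem}[Median of repetitions]\label{lem:median}
Suppose each of $2k+1$ independent estimates lies outside a given interval with
probability at most $\delta\le1/3$. Then their median lies outside it with probability at
most $4^k\delta^{k+1}(1-\delta)^k\le\delta(8/9)^k$.
\end{lem}

\begin{lem}[Bretagnolle--Huber inequality~\cite{BH79}]\label{lem:bh}
For distributions $\pr_0,\pr_1$ and any event $\mathcal E$,
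\[
\pr_0(\mathcal E)+\pr_1(\overline{\mathcal E})\ge\tfrac12\exp(-\KL(\pr_0\|\pr_1)).
\]
\end{lem}

\begin{lem}\label{lem:poisson}
For $\lambda,\eta\ge0$, we have
$\KL\big(\mathrm{Poi}(\lambda)\,\|\,\mathrm{Poi}((1+\eta)\lambda)\big)
=\lambda(\eta-\ln(1+\eta))\le\lambda\eta^2/2$.
\end{lem}

\end{document}
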